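\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pQ}{\sqrt{p}Q}
\newcommand{\pQl}{\sqrt{p}Q+\lambda}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Simplicity of higher rank triplet $W$-algebras: a short proof]
{A short proof of the simplicity of higher rank triplet $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Sugimoto's theorem that the higher rank triplet
$W$-algebra $W_{\pQ}$, $p\geq h-1$, and its modules attached to the closed
fundamental alcove are simple. The new ingredient is the elementary fact that
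every nonzero submodule contains a lattice point vector. No Kazhdan--Lusztig
theory is used, and the decomposition into simple modules over the affine
$W$-algebra follows as a corollary.
\end{abstract}
\maketitle

\section{Introduction}
Feigin and Tipunin \cite{FT} attached to each simply-laced root system an
analogue of the triplet $W$-algebra (see \cite{AM,NT}), now called the
{\it higher rank triplet $W$-algebra}. Sugimoto established its geometric
construction in \cite{S1} and its simplicity in \cite{S2}. The aim of this paper
is to prove the two main theorems of \cite{S2} by a shorter and more elementary
argument.

Let $\g$ be a simply-laced simple Lie algebra with Coxeter number $h$, Weyl
vector $\rho$ and highest root $\theta$. Write $Q\subseteq P$ for its root and
weight lattices and $P_+$ for the set of dominant weights, and fix an integer
$p\geq h-1$. The simple modules $V_{\pQl}$ over the lattice vertex operator
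algebra $V_{\pQ}$ are labelled by $\lambda=-\sqrt{p}\lambda_0+\lambda_p$, where
$\lambda_0$ is zero or minuscule and $\sqrt{p}\lambda_p$ is a weight with
Dynkin labels in $\{0,\dots,p-1\}$. Screening operators make a Borel subgroup
$B$ of the simply connected group $G$ of $\g$ act on $V_{\pQl}$. Put
\[
W_{\pQl}=H^0(G/B,\,G\times_BV_{\pQl}).
\]
For $\lambda=0$ this is the higher rank triplet $W$-algebra $W_{\pQ}$, and in
general it is a $W_{\pQ}$-module.

\begin{thm}[{\cite[Theorem 1.1]{S2}}]\label{mthm1}
If $(\sqrt{p}\lambda_p+\rho,\theta)\leq p$, then the $W_{\pQ}$-module $W_{\pQl}$
is simple. In particular, $W_{\pQ}$ is a simple vertex operator algebra for
every $p\geq h-1$.
\end{thm}

The second theorem concerns the {\it affine $W$-algebra} $\bm{W}^{p-h}(\g)$ and
its simple quotient $\bm{W}_{p-h}(\g)$. Put $\nu=\sqrt{p}\lambda_p$ and decompose
\begin{align}\label{decomp}
W_{\pQl}\simeq\bigoplus_{\beta\in P_+\cap(\lambda_0+Q)}L(\beta)\otimes M_{\nu,\beta},
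\end{align}
where $L(\beta)$ is the simple $G$-module of highest weight $\beta$. (The space
$M_{\nu,\alpha+\lambda_0}$ is written $\bm{W}(-\sqrt{p}\alpha+\lambda)$ in
\cite{S2}.) Let $\gamma_\mu$ be the central character of the Verma $\g$-module
of highest weight $\mu$, and $\bm{L}(\gamma_\mu)$ the simple
$\bm{W}^{p-h}(\g)$-module of highest weight $\gamma_\mu$ \cite{Ar}. For
$\chi,\mu\in P_+$, let $\bm{T}^\kappa_{\chi,\mu}$ be the $\mu$-twisted
Drinfeld--Sokolov reduction of the Weyl module of highest weight $\chi$ and level
$\kappa-h$ \cite{ArF}.

\begin{thm}[{\cite[Theorem 1.2]{S2}}]\label{mthm2}
We have $(W_{\pQ})^G\simeq\bm{W}^{p-h}(\g)=\bm{W}_{p-h}(\g)$. If
$\nu,\beta\in P_+$ and $(\nu+\rho,\theta)\leq p$, then
\[
M_{\nu,\beta}\simeq\bm{L}(\gamma_{\nu-p(\beta+\rho)})
\simeq\bm{T}^{p}_{\nu,\beta}\simeq\bm{T}^{1/p}_{\beta,\nu}
\]
as modules over this algebra, which acts on the last term through the
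Feigin--Frenkel duality.
\end{thm}

The proof in \cite{S2} starts from the duality
\begin{align}\label{duality}
W_{\pQl}^\ast\simeq W_{\pQ-w_0(\lambda)},
\end{align}
where $w_0$ is the longest element of the Weyl group. This gives the simplicity
of the algebra at once, since the vacuum generates it. For the other modules no
generator is known in advance, and this is the main difficulty. It is overcome in
\cite{S2} as follows. Quantum Galois theory for a generalized vertex operator
algebra \cite{McR} settles the case $\lambda_p=0$. Arakawa's theorems on the
Drinfeld--Sokolov reduction \cite{Ar} and the Kazhdan--Lusztig character formula
for affine Lie algebras \cite{KT} then carry Theorem \ref{mthm2} across the
alcove, and Theorem \ref{mthm1} is deduced last. The later treatment of Sugimoto
and Li \cite{SL}, which includes the non-simply-laced types, follows the same
route.

Our proof needs no generator, and runs in the opposite order. The algebra
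$W_{\pQ}$ contains the lattice point vectors $|{-\sqrt{p}\alpha}\rangle$ with
$\alpha\in P_+\cap Q$. By taking lowest coefficients of their vertex operators,
we show that every nonzero submodule of $W_{\pQl}$ contains all lattice point
vectors of sufficiently dominant weight (Lemma \ref{key}). If a nonzero submodule
were proper, the same would apply to its annihilator under \eqref{duality} and to
the translate of that annihilator by $w_0$. A highest weight vector of some
$L(\beta)$ would then be orthogonal to a lowest weight vector of $L(\beta)^\ast$,
which is absurd. This proves Theorem \ref{mthm1} for all $\lambda$
simultaneously, with no reference to affine $W$-algebras. Theorem \ref{mthm2}
follows by averaging over $G$.

What is new here is Section \ref{sect:main}. The duality \eqref{duality} is due
to Sugimoto \cite{S1,S2}, following \cite{FT}. We derive it from the rank one
Felder complex, in the manner of Demazure's proof of Bott's theorem \cite{De}.
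Our plan is modelled on the classical proof that Weyl modules in the lowest
alcove are simple \cite[II.5.6]{J}, and extreme coefficients of lattice vertex
operators are a familiar tool in the study of principal subspaces \cite{G}. In
Section \ref{sect:walg}, the averaging argument is that of Dong, Li and Mason
\cite{DLM}, and the comparison with $\bm{T}^\kappa_{\chi,\mu}$ through Wakimoto
modules follows \cite{ArF,S2}.

\section{Preliminaries}
\subsection{Our setting}
Let $\alpha_i$, $\omega_i$ and $\sigma_i$ ($1\leq i\leq l$) be the simple roots,
the fundamental weights and the simple reflections in the Weyl group $W$. We
normalize the invariant form by $(\alpha_i,\alpha_i)=2$ and use it to identify
the Cartan subalgebra $\mathfrak{h}$ with $\mathfrak{h}^\ast$. Put
$\sigma\circ\mu=\sigma(\mu+\rho)-\rho$ and $\mu'=-w_0(\mu)$. The closed alcove
\[
C=\{\nu\in P_+\mid(\nu+\rho,\theta)\leq p\}
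\]
is stable under $\nu\mapsto\nu'$, and contains $0$ because $p\geq h-1$. The Borel
subgroup $B$ corresponds to the negative roots, and $P_i\supseteq B$ is the
minimal parabolic subgroup attached to $\alpha_i$. The twist of a $B$-module $U$
by a character $\mu\in P$ is written $U(\mu)$.

Let $R$ be the polynomial algebra generated by the Heisenberg modes $a_{(-n)}$
($a\in\mathfrak{h}$, $n>0$), graded by $\deg a_{(-n)}=n$. For $\nu,\beta\in P$ and
$\xi\in P/Q$, define a lattice point vector, a Fock space and two lattice
modules by
\[
v_{\nu,\beta}=\Big|\frac{\nu-p\beta}{\sqrt{p}}\Big\rangle,\qquad
F_{\nu,\beta}=R\,v_{\nu,\beta},\qquad
V_\nu^\xi=\bigoplus_{\beta\in\xi}F_{\nu,\beta},\qquad
V_\nu=\bigoplus_{\xi\in P/Q}V_\nu^\xi .
\]
Thus $V_{\pQl}=V_\nu^{\lambda_0+Q}$ for $\nu=\sqrt{p}\lambda_p$. Each $V_\nu^\xi$
is a simple $V_{\pQ}$-module, and every simple module is of this form \cite{D}.
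The conformal vector $\omega$ is the standard one plus
$\frac{p-1}{\sqrt{p}}\rho_{(-2)}|0\rangle$. The $L_0$-eigenspaces of $V_\nu$ are
finite-dimensional, and the lowest one in $F_{\nu,\beta}$ is $\C v_{\nu,\beta}$,
of conformal weight
\begin{align}\label{weight}
\Delta_{\nu,\beta}=\frac{|p(\beta+\rho)-(\nu+\rho)|^2-|(p-1)\rho|^2}{2p}.
\end{align}

The group $B$ acts on $V_\nu$ as follows (\cite[Theorem 4.1]{FT},
\cite[Section 3.1]{S1}). The maximal torus acts on $F_{\nu,\beta}$ with weight
$\beta$, and the Chevalley generators act by the screening operators
$f_i=|\sqrt{p}\alpha_i\rangle_{(0)}$. This action fixes $\omega$ and satisfies
\begin{align}\label{equivariance}
b(a_{(m)}v)=(ba)_{(m)}bv
\end{align}
for $b\in B$, $a\in V_{\pQ}$ and $v\in V_\nu$. By construction,
$V_{\nu+p\mu}=V_\nu(\mu)$ for $\mu\in P$.

A vector $a$ of conformal weight $d$ acts on the restricted dual of a module by
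the transposes of the operators
\[
a_{(m)}^\dagger=(-1)^d\sum_{j\geq0}\frac{1}{j!}(L_1^ja)_{(2d-m-j-2)},
\]
and the restricted dual of a simple module is simple \cite[Chapter 5]{FHL}. For
$a\in\mathfrak{h}$ we have
$a_{(0)}^\dagger=-a_{(0)}+\frac{2(p-1)}{\sqrt{p}}(a,\rho)$. The classification of
simple modules therefore gives a $V_{\pQ}$-module isomorphism
$V_\nu^\ast\simeq V_{2(p-1)\rho-\nu}$ taking $F_{\nu,\beta}^\ast$ to
$F_{2(p-1)\rho-\nu,-\beta}$. It is $B$-equivariant because $f_i^\dagger=-f_i$.
Hence
\begin{align}\label{dualfibre}
V_\nu^\ast(-2\rho)\simeq V_{-\nu-2\rho}=V_{w_0\circ\nu'} .
\end{align}

\subsection{The Felder complex}
Let $S_i(z)=\mathcal{Y}(|{-\alpha_i/\sqrt{p}}\rangle,z)$, where $\mathcal{Y}$ is
the lattice intertwining operator. Suppose that $(\nu+\rho,\alpha_i)$ is
congruent modulo $p$ to an integer $n$ with $0<n<p$. The {\it narrow screening
operator}
\[
S_{i,\nu}=\int_{\Gamma_n}S_i(z_1)\cdots S_i(z_n)\,dz_1\cdots dz_n
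\colon V_\nu\longrightarrow V_{\nu-n\alpha_i}
\]
is an integral over a twisted cycle $\Gamma_n$ (a residue if $n=1$), see
\cite[Section 2.3]{NT}. Its kernel $K_{i,\nu}$ satisfies
$K_{i,\nu+p\mu}=K_{i,\nu}(\mu)$. We quote the following known facts.

\begin{thm}[{\cite[Section 2]{NT}, \cite[Sections 3 and 4]{S1}}]\label{felder}$ $
\begin{enumerate}
\item The operator $S_{i,\nu}$ is a $B$-module homomorphism preserving conformal
weights, and its image is $K_{i,\nu-n\alpha_i}$.
\item If $0<(\nu+\rho,\alpha_i)<p$, the $B$-action on $K_{i,\nu}$ extends to
$P_i$. If $(\nu+\rho,\alpha_i)=p$, the $B$-action on $V_\nu$ extends to $P_i$.
\end{enumerate}
\end{thm}

\begin{rmk}
These are rank one facts, and they do not involve the alcove $C$. Indeed, $f_i$
and $S_{i,\nu}$ act only on the Heisenberg factor in the direction of $\alpha_i$.
There the description of the image is the exactness of Felder's complex
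\cite[Theorem 2.7]{NT}, and (2) is the decomposition of the kernels into strings
for $f_i$ \cite[Proposition 2.4, Theorem 2.8]{NT}. The references assume
$p\geq2$. If $p=1$, then $\g=\mathfrak{sl}_2$ and only the last assertion has
content; it is the usual $\mathfrak{sl}_2$-action on the level one lattice
modules.
\end{rmk}

Suppose now that $0<n:=(\nu+\rho,\alpha_i)\leq p$. Then we have exact sequences of
$B$-modules
\begin{align}\label{sequences}
0\to K\to V_\nu\to K'\to0,\qquad
0\to K'\to V_{\sigma_i\circ\nu}\to K(-\alpha_i)\to0,
\end{align}
in which $K$ and $K'(\omega_i)$ are $P_i$-modules. For $n=p$, take $K=V_\nu$ and
$K'=0$. For $n<p$, take $K=K_{i,\nu}$ and $K'=K_{i,\sigma_i\circ\nu}$. Then
Theorem \ref{felder} applies because $K_{i,\nu-p\alpha_i}=K(-\alpha_i)$ and
$(\sigma_i\circ\nu+p\omega_i+\rho,\alpha_i)=p-n$.

\subsection{The modules $H^0(V_\nu)$}
For a $B$-module $U$, put $H^j(U)=H^j(G/B,G\times_BU)$. We regard sections as
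$U$-valued functions with $s(gb)=b^{-1}s(g)$, and write $\ev(s)=s(1)$. If
$U(\omega_i)$ is a $P_i$-module, then $G\times_BU$ is a sum of copies of
$\mathcal{O}(-1)$ on each fibre of the $\mathbb{P}^1$-bundle $G/B\to G/P_i$. Thus
\begin{align}\label{acyclic}
H^\bullet(U)=0\quad\text{whenever $U(\omega_i)$ is a $P_i$-module.}
\end{align}
From now on we abbreviate
\[
X_\nu=H^0(V_\nu),\qquad X_\nu^\xi=H^0(V_\nu^\xi),\qquad A=X_0^Q=W_{\pQ}.
\]
The centre of $G$ acts on $X_\nu^\xi$ by $\xi$. The products in $A$ and the action
of $A$ on $X_\nu$ are defined pointwise. In particular
$g(a_{(m)}x)=(ga)_{(m)}gx$ for $g\in G$, and $A$ acts on $V_\nu$ through $\ev$.
For $\beta\in P_+$, we realize the multiplicity space $M_{\nu,\beta}$ of
\eqref{decomp} as the space of $G$-highest weight vectors of weight $\beta$ in
$X_\nu$. It is an $A^G$-module. The next lemma goes back to \cite{S1}.

\begin{lemm}\label{basic}$ $
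\begin{enumerate}
\item For $\nu\in C$, the map $\ev\colon X_\nu\to V_\nu$ is injective.
\item For $\nu\in C$ and $\beta\in P_+$, it identifies $M_{\nu,\beta}$ with
\[
\{v\in F_{\nu,\beta}\mid f_i^{(\beta,\alpha_i)+1}v=0\text{ for all }i\},
\]
and this space contains $v_{\nu,\beta}$.
\item All narrow screening operators are $A$-module homomorphisms.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) For $s\in X_\nu$ and $g\in G$, the function $x\mapsto s(gx)$ is a section of
$P_i\times_BV_\nu$ over $P_i/B$. It takes values in the $P_i$-module $K$ of
\eqref{sequences}, because $P_i\times_BK'$ has no nonzero sections. So
$x\mapsto x\,s(gx)$ is a regular function on $P_i/B$, and hence constant. It
follows that the zero set of $s$ is stable under right multiplication by every
$P_i$. These subgroups generate $G$, so $s(1)=0$ implies $s=0$.

(2) By Frobenius reciprocity, $\ev$ identifies $\Hom_G(L(\beta),X_\nu)$ with
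$\Hom_B(L(\beta),V_\nu)$. As a $B$-module, $L(\beta)$ is generated by a vector $v$
of weight $\beta$ subject to the relations $f_i^{(\beta,\alpha_i)+1}v=0$. This
gives the first claim. The vector $f_i^{(\beta,\alpha_i)+1}v_{\nu,\beta}$ lies in
$F_{\nu,\sigma_i\circ\beta}$ and has conformal weight $\Delta_{\nu,\beta}$. It
vanishes because
$\Delta_{\nu,\sigma_i\circ\beta}-\Delta_{\nu,\beta}
=(\beta+\rho,\alpha_i)(\nu+\rho,\alpha_i)>0$.

(3) We may assume $p\geq2$. Let $a\in\ev(A)$ and
$y=|{-\alpha_i/\sqrt{p}}\rangle$. The proof of (1) shows that $S_{i,0}a=0$. Modulo
total derivatives in $z$, we have
\[
[a_{(m)},S_i(z)]=\sum_{j\geq0}\binom{m}{j}z^{m-j}\mathcal{Y}(a_{(j)}y,z)
\equiv z^m\,\mathcal{Y}\Big(\sum_{j\geq0}\frac{(-L_{-1})^j}{j!}a_{(j)}y,\,z\Big).
\]
By skew-symmetry the last sum is a multiple of $S_{i,0}a$, so it is zero. Total
derivatives integrate to zero over $\Gamma_n$, and the claim follows.
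\end{proof}

For $\nu\in C$ we identify $X_\nu$ with its image in $V_\nu$. In particular, $A$
contains $v_{0,\alpha}=|{-\sqrt{p}\alpha}\rangle$ for every
$\alpha\in P_+\cap Q$.

Finally, let $U$ be any $A$-module with a $B$-action satisfying
\eqref{equivariance} for $a\in A$. The formula
$(a_{(m)}s)(g)=(g^{-1}a)_{(m)}s(g)$ defines endomorphisms of the bundle
$G\times_BU$, and therefore operators $a_{(m)}$ on each $H^j(U)$. On $X_\nu$ they
give the action of $A$ described above. By naturality, the long exact sequence of
a short exact sequence of such modules commutes with $G$ and with these operators.
Lemma \ref{basic} (3) shows that this applies to \eqref{sequences}.

\section{Proofs of Theorem \ref{mthm1} and Theorem \ref{mthm2}}
\subsection{Proof of \eqref{duality}}
We use the duality in the following form.

\begin{prop}\label{pairing}
Let $\nu\in C$. Then $H^j(V_\nu)=0$ for $j>0$. Moreover, there is a $G$-invariant
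pairing $\langle\ ,\ \rangle\colon X_{\nu'}\times X_\nu\to\C$ which identifies
$X_{\nu'}$ with the restricted dual of $X_\nu$ and satisfies
$\langle a_{(m)}x',x\rangle=\langle x',a_{(m)}^\dagger x\rangle$ for all $a\in A$
and $m\in\mathbb{Z}$.
\end{prop}
\begin{proof}
Let $\mu\in P$ satisfy $0<(\mu+\rho,\alpha_i)\leq p$, and take $K$ and $K'$ as in
\eqref{sequences} for $V_\mu$. The two-dimensional $P_i$-module $E$ with weights
$\omega_i$ and $\omega_i-\alpha_i$ gives a third exact sequence
\[
0\to K(-\alpha_i)\to K\otimes E(-\omega_i)\to K\to0,
\]
where $A$ acts on the factor $K$. By \eqref{acyclic}, the modules $K'$ and
$K\otimes E(-\omega_i)$ have no cohomology. The three long exact sequences
therefore give isomorphisms
\begin{align}\label{step}
H^j(V_\mu)\simeq H^j(K)\simeq H^{j+1}(K(-\alpha_i))
\simeq H^{j+1}(V_{\sigma_i\circ\mu}),
\end{align}
which commute with $G$ and with the operators $a_{(m)}$.

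Take a reduced expression $w_0=\sigma_{i_r}\cdots\sigma_{i_1}$, so that
$r=\dim G/B$. For $\mu=\sigma_{i_{k-1}}\cdots\sigma_{i_1}\circ\nu$, the number
$(\mu+\rho,\alpha_{i_k})$ is the product of $\nu+\rho$ with the positive root
$\sigma_{i_1}\cdots\sigma_{i_{k-1}}(\alpha_{i_k})$. It lies between $1$ and $p$
because $\nu\in C$. Applying \eqref{step} $r$ times, we obtain
$H^j(V_\nu)\simeq H^{j+r}(V_{w_0\circ\nu})$, which is zero for $j>0$. The same
isomorphism for $\nu'$, together with \eqref{dualfibre}, gives
\[
X_{\nu'}\simeq H^r(V_\nu^\ast(-2\rho)).
\]
The canonical bundle of $G/B$ is $G\times_B\C(-2\rho)$. So Serre duality, applied
in each conformal weight, identifies the right side $G$-equivariantly with
$X_\nu^\ast$. The endomorphism $a_{(m)}$ of $G\times_BV_\nu^\ast$ is the transpose
of the endomorphism $a_{(m)}^\dagger$ of $G\times_BV_\nu$. Since Serre duality is
natural for bundle maps, the last identity follows.
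\end{proof}

\subsection{Proof of Theorem \ref{mthm1}}\label{sect:main}

\begin{lemm}\label{key}
Let $N$ be a nonzero $A$-submodule of $V_\nu^\xi$. Then there exists
$\beta\in\xi$ such that $v_{\nu,\beta+\alpha}\in N$ for all
$\alpha\in P_+\cap Q$.
\end{lemm}
\begin{proof}
For $\alpha\in P_+\cap Q$ we have $v_{0,\alpha}\in A$, so the coefficients of
$Y(v_{0,\alpha},z)$ preserve $N$. For $u\in R$ we have
\begin{align}\label{vertexop}
Y(v_{0,\alpha},z)\,u\,v_{\nu,\beta}
=c_{\alpha,\beta}\,z^{(\alpha,p\beta-\nu)}
\big(E^-_\alpha(z)E^+_\alpha(z)u\big)\,v_{\nu,\beta+\alpha},
\end{align}
where $c_{\alpha,\beta}\neq0$ is a value of the cocycle, and
\[
E^\pm_\alpha(z)=\exp\Big(\pm\sqrt{p}\sum_{n>0}\frac{\alpha_{(\pm n)}}{n}z^{\mp n}\Big).
\]
Here $\alpha_{(n)}$, $n>0$, acts on $R$ as a derivation of degree $-n$.

Write a nonzero vector of $V_\nu^\xi$ as
$v=\sum_{\beta\in\Sigma}u_\beta v_{\nu,\beta}$ with all $u_\beta\neq0$, and call
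$\sum_{\beta\in\Sigma}(1+\deg u_\beta)$ its {\it size}. Choose a nonzero $v\in N$
of least size, and let $\alpha\in P_+\cap Q$. Each $E^+_\alpha(z)u_\beta$ is a
polynomial in $z^{-1}$ with constant term $u_\beta$. Let
$\tilde{u}_\beta z^{-j_\beta}$ be its nonzero term with the lowest power of $z$.
Then
\[
j_\beta\geq0,\qquad\deg\tilde{u}_\beta\leq\deg u_\beta-j_\beta .
\]
Put $m_\beta=(\alpha,p\beta-\nu)-j_\beta$ and $m=\min_{\beta\in\Sigma}m_\beta$.
Since $E^-_\alpha(z)\in1+zR[[z]]$, the coefficient of $z^m$ in
$Y(v_{0,\alpha},z)v$ is
\[
\sum_{\beta\in\Sigma,\ m_\beta=m}c_{\alpha,\beta}\,\tilde{u}_\beta\,v_{\nu,\beta+\alpha}.
\]
This is a nonzero vector of $N$, so its size is at least that of $v$. This forces
$m_\beta=m$ and $j_\beta=0$ for every $\beta\in\Sigma$.

Thus, for each $\alpha\in P_+\cap Q$, the number $(\alpha,\beta)$ does not depend
on $\beta\in\Sigma$, and $E^+_\alpha(z)u_\beta=u_\beta$. By induction on $n$, the
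latter gives $\alpha_{(n)}u_\beta=0$ for all $n>0$. As $P_+\cap Q$ spans
$\mathfrak{h}$, the set $\Sigma$ has a single element $\beta$, and $u_\beta$ is a
constant. Hence $v_{\nu,\beta}\in N$. Taking the lowest coefficient of
\eqref{vertexop} for $u=1$, we get $v_{\nu,\beta+\alpha}\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm1}]
Let $\nu\in C$ and $\xi\in P/Q$. The module $X_\nu^\xi$ is nonzero by Lemma
\ref{basic} (2). Suppose that $N$ is a nonzero proper $A$-submodule of it. By
Proposition \ref{pairing} and the action of the centre of $G$, the restricted dual
of $X_\nu^\xi$ is $X_{\nu'}^{-\xi}$. Since $N$ is graded by $L_0$, its annihilator
$N^\perp$ is a nonzero $A$-submodule of $X_{\nu'}^{-\xi}$. So is
$\dot{w}_0^{-1}N^\perp$, where $\dot{w}_0\in G$ represents $w_0$.

Apply Lemma \ref{key} to $N$ and to $\dot{w}_0^{-1}N^\perp$. For $\beta\in\xi$ with
all $(\beta,\alpha_i)$ large enough, we get $v_{\nu,\beta}\in N$ and
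$v_{\nu',\beta'}\in\dot{w}_0^{-1}N^\perp$. Therefore
\begin{align}\label{orthogonal}
\langle\dot{w}_0v_{\nu',\beta'},\,v_{\nu,\beta}\rangle=0.
\end{align}
By \eqref{weight}, both vectors have the same conformal weight $\Delta$. By Lemma
\ref{basic} (2), the $G$-module $(X_\nu)_\Delta$ contains $L(\beta)$ exactly once,
with highest weight vector $v_{\nu,\beta}$. Likewise $(X_{\nu'})_\Delta$ contains
$L(\beta')=L(\beta)^\ast$ exactly once, with lowest weight vector
$\dot{w}_0v_{\nu',\beta'}$. The pairing of $(X_{\nu'})_\Delta$ with
$(X_\nu)_\Delta$ is perfect and $G$-invariant, so it restricts to a perfect pairing
of these two simple modules. It then pairs their one-dimensional weight spaces of
weights $-\beta$ and $\beta$ nontrivially, contrary to \eqref{orthogonal}.

Hence $X_\nu^\xi$ is simple. The case $\nu=0$, $\xi=Q$ is the simplicity of
$W_{\pQ}$.
\end{proof}

\subsection{Proof of Theorem \ref{mthm2}}\label{sect:walg}
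We write $\ch$ for the trace of $q^{L_0}$.

\begin{lemm}\label{mult}
For $\nu\in C$ and $\beta\in P_+$, the $A^G$-module $M_{\nu,\beta}$ is simple, and
\begin{align}\label{character}
\ch M_{\nu,\beta}=\sum_{\sigma\in W}(-1)^{l(\sigma)}\ch F_{\nu,\sigma\circ\beta}.
\end{align}
\end{lemm}
\begin{proof}
Put $X=X_\nu^{\beta+Q}$. Let $X_\Delta$ and $X_{\Delta'}$ be nonzero
$L_0$-eigenspaces, and let $x_1,\dots,x_k$ be a basis of $X_\Delta$. By Theorem
\ref{mthm1}, Schur's lemma and the Jacobson density theorem, the vector
$x=(x_1,\dots,x_k)$ generates the $A$-module $X^{\oplus k}$. In a module over a
vertex algebra, the submodule generated by $x$ is spanned by the vectors
$a_{(m)}x$ (\cite[Proposition 4.1]{DM}, \cite[Proposition 4.5.6]{LL}). Hence the
linear map
\[
A\to\Hom_\C(X_\Delta,X_{\Delta'}),\qquad
a\mapsto a_{(d-1+\Delta-\Delta')}\quad(a\in A_d),
\]
is surjective. It is $G$-equivariant and $G$ is reductive, so it maps $A^G$ onto
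$\Hom_G(X_\Delta,X_{\Delta'})$. In particular, every linear map
$(M_{\nu,\beta})_\Delta\to(M_{\nu,\beta})_{\Delta'}$ is induced by modes of $A^G$.
Submodules are graded because $\omega\in A^G$, so $M_{\nu,\beta}$ is simple.

For a finite-dimensional $B$-module $U$ with weight spaces $U^\mu$, Bott's theorem
and the additivity of the Euler characteristic give
\[
\sum_j(-1)^j[H^j(U):L(\beta)]=\sum_{\sigma\in W}(-1)^{l(\sigma)}\dim U^{\sigma\circ\beta}.
\]
Applying this to the $L_0$-eigenspaces of $V_\nu$ and using the vanishing in
Proposition \ref{pairing}, we obtain \eqref{character}.
\end{proof}

It remains to identify $A^G$ and these simple modules. For
$\kappa\in\{p,1/p\}$, let $\pi^\kappa_\chi$ be the Fock module of highest weight
$\chi$ for the Heisenberg fields with
$b_i(z)b_j(w)\sim\kappa(\alpha_i,\alpha_j)(z-w)^{-2}$. We take
$b_i=\sqrt{p}\alpha_i$ for $\kappa=p$ and $b_i=-\alpha_i/\sqrt{p}$ for
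$\kappa=1/p$, so that
\[
\pi^p_{\nu-p\beta}=F_{\nu,\beta}=\pi^{1/p}_{\beta-\nu/p}.
\]
We use three standard facts, none of which concerns simplicity.
\begin{itemize}
\item[(a)] The Miura maps embed $\bm{W}^{p-h}(\g)$ and $\bm{W}^{1/p-h}(\g)$ in
$F_{0,0}$ with the same image; this is the Feigin--Frenkel duality. The image has
conformal vector $\omega$ and is annihilated by all $f_i$ (\cite{FF},
\cite[Chapter 15]{FB}, \cite{ACL}). The vector $v_{\nu,\beta}$ has highest weight
$\gamma_{\nu-p(\beta+\rho)}$ for $\bm{W}^{p-h}(\g)$ \cite[Section 6]{ACL}.
\item[(b)] For $\nu,\beta\in P_+$, the characters of $\bm{T}^p_{\nu,\beta}$ and
$\bm{T}^{1/p}_{\beta,\nu}$ both equal the right side of \eqref{character}
\cite[Section 4.3]{ArF}.
\item[(c)] The Wakimoto module $\mathbb{W}^\kappa_\chi$ of highest weight $\chi$
and level $\kappa-h$ has the contragredient Verma $\g$-module as its top
component, and its $\mu$-twisted reduction is $\pi^\kappa_{\chi-\kappa\mu}$
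\cite[Section 3, in particular Lemma 3.2]{ArF}. In this identification, for
$\mu\in P_+$, the highest weight vector of $\pi^\kappa_{\chi-\kappa\mu}$ is the
class of the highest weight vector of $\mathbb{W}^\kappa_\chi$ tensored with the
ghost vacuum.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{mthm2}]
By (a) and Lemma \ref{basic} (2), the algebra $\bm{W}^{p-h}(\g)=\bm{T}^p_{0,0}$ is
contained in $M_{0,0}=A^G$. Their characters agree by (b) and \eqref{character}, so
they are equal. By Lemma \ref{mult}, this algebra is simple, and $M_{\nu,\beta}$ is
a simple module over it. Since $M_{\nu,\beta}$ contains $v_{\nu,\beta}$, it is
isomorphic to $\bm{L}(\gamma_{\nu-p(\beta+\rho)})$ by (a).

Let $\chi,\mu\in P_+$. The inclusion of $L(\chi)$ in the contragredient Verma module
induces a homomorphism from the Weyl module to $\mathbb{W}^\kappa_\chi$ that
preserves highest weight vectors. In the twisted Drinfeld--Sokolov complex of
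either module, the highest weight vector tensored with the ghost vacuum is a
cocycle, because $\mathfrak{n}_+[[t]]$ annihilates the highest weight vector and
the $\mu$-twisted character vanishes on $\mathfrak{n}_+[[t]]$. By (c), we obtain a
homomorphism $\bm{T}^\kappa_{\chi,\mu}\to\pi^\kappa_{\chi-\kappa\mu}$ whose image
contains the highest weight vector.

Thus, for $\bm{T}=\bm{T}^p_{\nu,\beta}$ or $\bm{T}^{1/p}_{\beta,\nu}$, there is an
$A^G$-module homomorphism $\bm{T}\to F_{\nu,\beta}$ whose image contains
$v_{\nu,\beta}$, and hence the simple module $M_{\nu,\beta}$. Since
$\ch\bm{T}=\ch M_{\nu,\beta}$ by (b) and \eqref{character}, it is an isomorphism
onto $M_{\nu,\beta}$.
\end{proof}

\begin{rmk}
In \cite{S1,S2}, the multiplicity space is introduced as the intersection over $i$
of the $(\ker f_i|_{F_{0,0}})$-submodules generated by $v_{\nu,\beta}$. By Lemma
\ref{basic} (2), this intersection is a nonzero $A^G$-submodule of
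$M_{\nu,\beta}$. So it equals $M_{\nu,\beta}$ by Lemma \ref{mult}.
\end{rmk}

\end{document}
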